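\documentclass[11pt,reqno]{amsproc}

\title[]{The Limiting Current and Interior Electroneutrality in Nernst-Planck-Navier-Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\fr}{\frac}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\begin{abstract}
We study the Nernst-Planck-Navier-Stokes system between a reservoir and a cation-selective membrane, a setting in which electroconvective instabilities occur. Let $\ep$ be the square of the Debye length, $V$ the voltage, $U$ the mean speed of the flow and $\ell=(\ep V^2)^{1/3}$. We prove that, for every global smooth solution, the long time average of the current exceeds the classical diffusion-limited value by at most $C(\ell+\ell^3+U)$. Thus an overlimiting current requires either a voltage of order $\ep^{-1/2}$ or convection. We prove that the region where electroneutrality fails has mean volume at most $C(\ell+U)$, and that the interior is electroneutral in the mean whenever $\ell\to0$ with $U$ bounded. For Stokes flow with fixed coupling we show that $U=O(\ell)$. The limiting value, the powers of $\ell$ and the threshold $V\sim\ep^{-1/2}$ are sharp. The results hold in two and three dimensions, in arbitrary smooth geometry, for arbitrary initial data and arbitrary ionic diffusivities.
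\end{abstract}

\maketitle

\section{Introduction}

The limiting current of an ion-selective membrane is the largest current that diffusion can sustain in an electroneutral electrolyte at rest. As it is approached, the electrolyte next to the membrane runs out of salt, and the assumption of electroneutrality becomes doubtful. Larger currents are routinely observed, and their origin is a central question in the theory of electrodiffusion \cite{rs,rz,zr}. We address it for the full Nernst-Planck-Navier-Stokes (NPNS) system. Two ionic species, with valences $z_1=1$, $z_2=-1$ and diffusivities $D_1,D_2>0$, have concentrations obeying
\be\label{np}
\pa_tc_i+u\cdot\na c_i=D_i\dv(\na c_i+z_ic_i\na\Phi)=D_i\dv(c_i\na\mu_i),\qquad \mu_i=\log c_i+z_i\Phi .
\ee
The potential and the velocity solve
\be\label{poi}
-\ep\D\Phi=\rho=c_1-c_2,
\ee
\be\label{nse}
\pa_tu+\kappa\,u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi,\qquad \dv u=0 .
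\ee
Here $0<\ep\le1$ is the square of the nondimensional Debye length, $\nu>0$ is the viscosity and $K>0$ is the coupling constant. The value $\kappa=1$ gives the Navier-Stokes equations and $\kappa=0$ the Stokes equations. We also admit the case without fluid, $K=0$ and $u=0$. We write $\sigma=c_1+c_2$.

The domain $\Omega$ is a smooth, bounded, connected open subset of $\mathbb R^d$, $d=2,3$, or the periodic channel $\mathbb T^{d-1}\times(0,1)$. The components of $\pa\Omega$ are divided into two nonempty groups, the reservoir $\Gamma_0$ and the membrane $\Gamma_1$. We impose $u=0$ on $\pa\Omega$ and
\be\label{bc}
\begin{aligned}
&c_1=c_2=1,\quad \Phi=0 &&\text{on }\Gamma_0,\\
&c_1=\gamma,\quad \pa_n\mu_2=0,\quad \Phi=-V-\log\gamma &&\text{on }\Gamma_1,
\end{aligned}
\ee
where $n$ is the outer normal and $\gamma>0$, $V\ge1$ are constants. The membrane lets cations pass and blocks anions, and $\mu_1$ drops by $V$ between $\Gamma_0$ and $\Gamma_1$. The current through the membrane is
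\be
I(t)=-D_1\int_{\Gamma_1}c_1\pa_n\mu_1\,dS .
\ee
Let $h$ be the harmonic function equal to $1$ on $\Gamma_0$ and to $0$ on $\Gamma_1$, and let
\be
\cp=\int_\Omega|\na h|^2dx=\int_{\Gamma_0}\pa_nh\,dS,\qquad I_L=2D_1\cp .
\ee
The number $I_L$ is the limiting current of Nernst and Levich \cite{levich}. Its classical derivation assumes that the solution is steady, motionless and electroneutral. Then the common concentration is harmonic, and its flux is largest when it equals $h$.

Each of these assumptions can fail. Rubinstein and Shtilman \cite{rs} found, for one dimensional steady states, that an extended space charge forms next to the membrane at large voltage. Matched asymptotics \cite{cb,zr} give it a thickness of order
\be
\ell=(\ep V^2)^{\fr13}.
\ee
Rubinstein and Zaltzman \cite{rz,zr} showed on asymptotic models that this layer destabilizes the state of rest, and simulations of the full system display chaotic convection \cite{dam}. A bound on the current that is valid in this regime cannot rely on knowledge of the long time dynamics.

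The rigorous literature concerns mostly other regimes. Global strong solutions with selective boundary conditions were constructed in two dimensions by Constantin and Ignatova \cite{ci}. For boundary conditions that admit a Boltzmann equilibrium, Constantin, Ignatova and Lee \cite{en} proved that $\rho\to0$ locally uniformly when first $t\to\infty$ and then $\ep\to0$. In that case there is no current in the long time limit. For Dirichlet conditions on both concentrations, global regularity is proved in \cite{cil}, and Lee \cite{lee} proved electroneutrality in space-time average at fixed voltage. His proof uses pointwise bounds on the concentrations that come from the maximum principle. The quasi-neutral limit with electroneutral boundary data and well-prepared initial data is justified in \cite{zz}. Large voltages were studied for steady semiconductor diodes in \cite{bcg,cf}. Under (\ref{bc}), no maximum principle is known, and no lower bound on the concentrations can be uniform in $V$. To our knowledge, it was not known that $I_L$ limits the current of time dependent solutions, even in the absence of fluid.

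We now describe the results. A solution always means a smooth solution of (\ref{np})--(\ref{bc}) on $\overline\Omega\times[0,\infty)$ with $c_i>0$. We write
\be
\av{f}=\limsup_{T\to\infty}\fr1T\int_0^Tf(t)\,dt,\qquad U=\av{\|u\|_{L^1}} .
\ee
The quantity $U$ plays the role of a P\'eclet number. The letters $C,c$ denote positive constants that depend only on $\Omega,\Gamma_0,\Gamma_1,D_1,D_2$. In particular, they do not depend on $\ep,V,\gamma,K,\nu$ or on the solution. The main result, Theorem~\ref{main}, is that every solution obeys
\be\label{i1}
\av{I}\le I_L+C(\ell+\ell^3+U).
\ee
Extended space charge and convection are therefore the only sources of overlimiting current in the NPNS system. If $\ep V^2$ is small, an excess $\av I-I_L$ of order one forces a flow of order one.

Electroneutrality is measured by $\rho/\sigma$, because in a depleted electrolyte $\rho$ may be small while one species is entirely absent. In Theorem~\ref{vol} we prove
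\be\label{i2}
\av{\int_\Omega\Big(\fr\rho\sigma\Big)^2dx}\le C(\ell+U),
\ee
so the space charge occupies no more volume than the one dimensional asymptotics predict. Theorem~\ref{int} shows that convection at bounded P\'eclet number does not destroy electroneutrality away from the boundary. These three theorems hold for every $K$ and $\nu$. In Theorem~\ref{vel} we bound $U$ in terms of the data. For Stokes flow with $K,\nu$ fixed, the right hand sides of (\ref{i1}) and (\ref{i2}) become $I_L+O(\ell)$ and $O(\ell)$.

Theorems~\ref{plateau} and~\ref{sharp} show that the bounds are attained by steady states. In every geometry $I_L$ cannot be lowered. In the channel the excess current is comparable to $\ell+\ell^3$, and electroneutrality fails in a layer of width comparable to $\min\{\ell,1\}$. Hence $V\sim\ep^{-1/2}$ is the exact order of the voltage at which interior electroneutrality is lost.

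The estimate (\ref{i1}) is in the spirit of the bounds of Doering and Constantin on convective heat transport \cite{dc}: we test the equations against a profile with a boundary layer whose width is chosen at the end. We also use the fact that, for two oppositely charged species, every convex function of the concentrations generates a charge term of good sign. This fact underlies the $L^p$ and $L^\infty$ bounds in \cite{gg,cil,en}. Our main tool is its application to bounded entropies that behave like $\sqrt{c_i}$ near zero. These have the scaling of the space charge layer, and they require no pointwise information on the solution.

Several questions remain open. In three dimensions global smoothness under (\ref{bc}) is an assumption. We prove a matching lower bound on the current only for motionless steady states. Electroneutrality is obtained in the mean, not pointwise. Finally, Theorem~\ref{vel} does not reach the coupling $K/\nu\sim\ep^{-1}$ used in \cite{rz,zr,dam}; there, our results are bounds in terms of $U$.

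\section{Entropy Inequalities}\label{prelim}

We fix a solution and a time $T$. On $\Omega\times(0,T)$ we use the measure $dm=T^{-1}dx\,dt$. We denote by $I_T$, $U_T$ and $S_T$ the averages over $(0,T)$ of $I$, of $\|u\|_{L^1}$ and of the inflow of salt
\be
S(t)=\int_{\Gamma_0}\pa_n\sigma\,dS .
\ee
By Hopf's lemma, $h$ is comparable to the distance to $\Gamma_1$. Consequently, for $0<s\le1$ and $q>1$,
\be\label{hfacts}
|\{h\le s\}|\le Cs,\qquad \int_{\{h>s\}}h^{-q}dx\le C_qs^{1-q},
\ee
and Hardy's inequality $\|v/h\|_{L^2}\le C\|\na v\|_{L^2}$ holds for $v\in H^1_0(\Omega)$.

We start with the balances of free energy and of salt. The first is the dissipation identity of \cite{ci}, with its boundary term retained.

\begin{lem}\label{bal}
There is a constant $C_0$, depending on the initial data and on the parameters but not on $T$, such that
\be\label{energy}
\sum_iD_i\int c_i|\na\mu_i|^2dm+\fr\nu K\int|\na u|^2dm\le VI_T+\fr{C_0}T,\qquad \fr{I_T}{D_1}\le S_T+\fr{C_0}T .
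\ee
\end{lem}

\begin{proof}
Let $\Phi_W=-(V+\log\gamma)(1-h)$, which is harmonic and equals $\Phi$ on $\pa\Omega$. The functional
\[
\mathcal F=\int_\Omega\Big[\sum_i\big(c_i\log c_i-c_i+z_i\Phi_Wc_i\big)+\fr\ep2|\na(\Phi-\Phi_W)|^2+\fr{|u|^2}{2K}\Big]dx
\]
is bounded below by $-\sum_i\int_\Omega e^{-z_i\Phi_W}dx$. We multiply (\ref{np}) by $\mu_i$ and (\ref{nse}) by $u/K$, and add. The two terms $\int_\Omega\rho\,u\cdot\na\Phi\,dx$ cancel. On $\Gamma_0$ we have $\mu_i=0$, and on $\Gamma_1$ we have $\mu_1=-V$ and $\pa_n\mu_2=0$. Hence
\[
\fr{d\mathcal F}{dt}+\sum_iD_i\int_\Omega c_i|\na\mu_i|^2dx+\fr\nu K\int_\Omega|\na u|^2dx=VI .
\]
Since $\rho=0$ on $\Gamma_0$, we also have $\fr d{dt}\int_\Omega\sum_ic_i/D_i\,dx=S-I/D_1$. We integrate both identities in time and use $c_i>0$. When $K=0$ the terms containing $u$ are omitted.
\end{proof}

From now on $T$ is so large that
\be\label{Tlarge}
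\fr{1+C_0}T\le\min\Big\{\ell,\fr12\Big\}.
\ee
Then $I_T\ge-\fr12$ and $S_T\ge-C$. We introduce
\be
M=V+\sum_i\int c_i|\na\mu_i|^2dm,\qquad \lambda=(\ep M^2)^{\fr13},\qquad \delta_0=\Big(\fr\ep M\Big)^{\fr13}=\fr\lambda M .
\ee
Note that $M\ge1$ and $\delta_0\le\min\{1,\lambda\}$. By Lemma~\ref{bal},
\be\label{Mlam}
M\le CV(1+I_T),\qquad \ell\le\lambda\le C\ell(1+I_T)^{\fr23}.
\ee

The dissipation controls the field and the charge, except very near the membrane. The cutoff error is absorbed by the nonlinearity, as in the estimates of Keller \cite{keller} for semilinear elliptic equations.

\begin{lem}\label{field}
Let $\chi=\min\{1,h/\delta_0\}$. Then
\be\label{ko}
\int\chi^4\Big(\sigma|\na\Phi|^2+\fr{\rho^2}\ep\Big)dm\le CM .
\ee
In particular, for $\delta\ge\delta_0/4$,
\be\label{kod}
\int_{\{h>\delta\}}\Big(\sigma|\na\Phi|^2+\fr{\rho^2}\ep\Big)dm\le CM .
\ee
For any $\delta>0$, (\ref{kod}) holds with a constant that depends on $\delta$.
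\end{lem}

\begin{proof}
Expanding the squares gives
\[
\sum_ic_i|\na\mu_i|^2\ge\sigma|\na\Phi|^2+2\na\rho\cdot\na\Phi .
\]
Because $\chi\rho=0$ on $\pa\Omega$, the Poisson equation yields
\[
2\int_\Omega\chi^4\na\rho\cdot\na\Phi\,dx=\fr2\ep\int_\Omega\chi^4\rho^2dx-8\int_\Omega\chi^3\rho\na\chi\cdot\na\Phi\,dx .
\]
Using $|\rho|\le\sigma$ and Young's inequality twice,
\[
8\chi^3|\rho||\na\chi||\na\Phi|\le\fr12\chi^4\sigma|\na\Phi|^2+32\chi^2|\rho||\na\chi|^2
\le\fr12\chi^4\sigma|\na\Phi|^2+\fr{\chi^4\rho^2}\ep+256\ep|\na\chi|^4 .
\]
By (\ref{hfacts}), $\ep\int_\Omega|\na\chi|^4dx\le C\ep\delta_0^{-3}=CM$. This proves (\ref{ko}). The last assertion follows from $\chi\ge h$.
\end{proof}

For $0<\delta\le\fr14$ we use the profile
\be
g=\fr{(h-\delta)_+^2}h,\qquad \na g=\omega\na h,\qquad \omega=\Big(1-\fr{\delta^2}{h^2}\Big)_+ .
\ee
It belongs to $C^{1,1}(\overline\Omega)$ and vanishes on $\{h\le\delta\}$. On $\Gamma_0$ we have $g=(1-\delta)^2$ and $\omega=1-\delta^2$. On $\{h>\delta\}$,
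\be\label{gfacts}
\D g=\fr{2\delta^2}{h^3}|\na h|^2\ge0,\qquad \fr{\omega^2}g=\fr{(h+\delta)^2}{h^3}\le\fr4h,\qquad h-2\delta\le g\le h .
\ee
Moreover, $g\ge h/4$ on $\{h\ge2\delta\}$.

We call $\beta:[0,\infty)\to[0,\infty)$ admissible if it is continuous, bounded, concave and nondecreasing, if $\beta(0)=0$, and if $\beta'$ is locally Lipschitz on $(0,\infty)$. Then $B(s)=\beta(s)-s\beta'(s)$ is nondecreasing, and therefore
\be
R_\beta=-\sum_i\beta''(c_i)|\na c_i|^2+\fr\rho\ep\big(B(c_1)-B(c_2)\big)
\ee
is a sum of nonnegative terms.

\begin{lem}\label{concave}
For admissible $\beta$ and $0<\delta\le\fr14$,
\be\label{ent}
\begin{aligned}
(1-\delta)^2\beta'(1)S_T+\int gR_\beta\,dm\le{}&2(1-\delta^2)\beta(1)\cp+C\int\omega|\beta(c_1)-\beta(c_2)||\na\Phi|\,dm\\
&+C\Big(U_T+\fr1T\Big)\sup\beta .
\end{aligned}
\ee
\end{lem}

\begin{proof}
By (\ref{poi}), $\beta'(c_i)\dv(c_i\na\Phi)=\dv(\beta(c_i)\na\Phi)+B(c_i)\rho/\ep$. Multiplying (\ref{np}) by $\beta'(c_i)/D_i$ and summing, we obtain
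\[
(\pa_t+u\cdot\na)\sum_i\fr{\beta(c_i)}{D_i}=\D\sum_i\beta(c_i)+\dv\big((\beta(c_1)-\beta(c_2))\na\Phi\big)+R_\beta .
\]
We integrate against $g$. There are no terms on $\Gamma_1$, and $c_1=c_2=1$ on $\Gamma_0$. Thus
\be\label{ident}
\begin{aligned}
&\fr d{dt}\int_\Omega g\sum_i\fr{\beta(c_i)}{D_i}dx-\int_\Omega\sum_i\fr{\beta(c_i)}{D_i}u\cdot\na g\,dx=(1-\delta)^2\beta'(1)S-2(1-\delta^2)\beta(1)\cp\\
&\qquad+\int_\Omega\Big[\sum_i\beta(c_i)\D g+gR_\beta-(\beta(c_1)-\beta(c_2))\na\Phi\cdot\na g\Big]dx .
\end{aligned}
\ee
We drop the nonnegative term containing $\D g$ and average in time.
\end{proof}

\section{The Limiting Current}\label{current}

\begin{thm}\label{main}
Let $0<\ep\le1$, $V\ge1$ and $\ell=(\ep V^2)^{1/3}$. Every solution of (\ref{np})--(\ref{bc}) satisfies
\be
\av{I}\le I_L+C(\ell+\ell^3+U).
\ee
More precisely, for all $T$ obeying (\ref{Tlarge}),
\be\label{mainT}
I_T\le I_L+C(\ell+\ell^3+U_T).
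\ee
\end{thm}

\begin{proof}
We put
\be
\bar c_i=\min\{c_i,4\},\qquad b=\sqrt{\bar c_1}-\sqrt{\bar c_2},\qquad X_\delta=\int\omega\,|\bar c_1-\bar c_2|\,|\na\Phi|\,dm .
\ee
The functions $b$ and $\rho$ have the same sign, and
\be\label{bfacts}
|b|\le\min\{2,\sqrt\sigma\},\qquad b^2\le|\bar c_1-\bar c_2|\le\min\{|\rho|,\sqrt{2\sigma}\,|b|\},\qquad \rho b\ge|b|^3 .
\ee
The quantity $X_\delta$ measures the electrical force outside a layer of width $\delta$. We first reduce the theorem to a bound on it.

\step1 For $0<\delta\le\fr14$ we have
\be\label{red}
I_T\le I_L+C(\delta+X_\delta+U_T+\ell).
\ee
We use Lemma~\ref{concave} with $\beta'(s)=\min\{1,(2-s)_+\}$. Then $\beta(1)=\beta'(1)=1$ and $|\beta(c_1)-\beta(c_2)|\le|\bar c_1-\bar c_2|$. Hence
\[
S_T\le2\,\fr{1+\delta}{1-\delta}\cp+C\Big(X_\delta+U_T+\fr1T\Big),
\]
and (\ref{red}) follows from (\ref{energy}) and (\ref{Tlarge}).

\step2 For $\delta_0/4\le\delta\le\fr14$ we have
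\be\label{cube}
\int g|b|^3dm\le C\ep(\sqrt M+U_T).
\ee
For any $0<\delta\le\fr14$, there is a constant $C_\delta$, depending also on $\delta$, such that
\be\label{crude}
X_\delta\le C_\delta\min\Big\{\sqrt M,\ \lambda\Big(1+\fr{U_T}{\sqrt M}\Big)^{\fr13}\Big\}.
\ee
We take $\beta(s)=2\sqrt s-s/2$ for $s\le4$ and $\beta(s)=2$ for $s\ge4$. Then $B(s)=\sqrt{\min\{s,4\}}$, so $R_\beta\ge|b|^3/\ep$. Also $|\beta(c_1)-\beta(c_2)|\le2|b|\le2\sqrt\sigma$. By (\ref{kod}), the integral on the right of (\ref{ent}) is at most $C\sqrt M$. Since $S_T\ge-C$ and $M\ge1$, we obtain (\ref{cube}). For any $\delta$, the same argument gives (\ref{cube}) with a constant depending on $\delta$. Next, (\ref{bfacts}) and (\ref{kod}) give
\[
X_\delta\le C_\delta\sqrt M\Big(\int\omega^2b^2dm\Big)^{\fr12}.
\]
The last integral is at most $C$. By H\"older's inequality and (\ref{gfacts}), it is also at most
\[
\Big(\int g|b|^3dm\Big)^{\fr23}\Big(\int_{\{h>\delta\}}\fr{\omega^6}{g^2}dm\Big)^{\fr13}\le C_\delta\,\ep^{\fr23}(\sqrt M+U_T)^{\fr23}.
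\]
This proves (\ref{crude}).

The bound (\ref{crude}) deteriorates as $\delta\to0$. In Steps 3--5 we assume that $\lambda+U_T\le\fr14$, and we choose
\be\label{delta}
\delta=\lambda+U_T,\qquad X=X_\delta .
\ee
Then $\delta\ge\delta_0$ and $\delta\ge1/T$. Our goal is $X\le C\delta$. We define the depleted sets
\be
k=\fr g2,\qquad A=\{\min\{c_1,c_2\}<k\},\qquad A_0=\{\sigma<k\}.
\ee
These are subsets of $\Omega\times(0,T)$, with $A_0\subset A\subset\{h>\delta\}$.

\step3 The profile $g$ is a lower barrier in the mean. With $v_i=(g-c_i)_+$,
\be\label{barrier}
\sum_i\int\fr{v_i^2}{h^2}dm+m(A)\le C(X+\delta).
\ee
The functions $v_i$ vanish near $\pa\Omega$, and $0\le v_i\le1$. We multiply (\ref{np}) by $-v_i/D_i$. Using $c_i=g-v_i$ where $v_i>0$, we find
\[
\fr1{D_i}\Big[\fr d{dt}\int_\Omega\fr{v_i^2}2dx-\int_\Omega v_iu\cdot\na g\,dx\Big]
=-\int_\Omega\big(|\na v_i|^2+v_i\D g\big)dx+z_i\int_\Omega c_i\na v_i\cdot\na\Phi\,dx .
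\]
Now $c_i\na v_i=\na G_i-v_i\na g$, where $G_i=\fr12(g^2-\min\{c_i,g\}^2)$. Since $G_i$ is a nonincreasing function of $c_i$,
\[
\sum_iz_i\int_\Omega\na G_i\cdot\na\Phi\,dx=\fr1\ep\int_\Omega(G_1-G_2)\rho\,dx\le0 .
\]
We sum in $i$ and average in time. Because $\D g\ge0$ and $|v_1-v_2|\le|\bar c_1-\bar c_2|$,
\[
\sum_i\int|\na v_i|^2dm\le C\Big(X+U_T+\fr1T\Big)\le C(X+\delta).
\]
Hardy's inequality bounds the first term in (\ref{barrier}). On $A\cap\{h\ge2\delta\}$ one of the $v_i$ exceeds $g/2\ge h/8$, while $m(\{h<2\delta\})\le C\delta$. This bounds $m(A)$.

\step4 Let $\Lambda=1+m(A)/\delta$. Then
\be\label{hell}
\int_{A_0}\sqrt g\,|b|^3dm\le C\ep\sqrt{M\Lambda}.
\ee
We use the square root entropy relative to $k$. Let
\[
f_i=\fr{c_i}{\max\{c_i,k\}},\qquad \eta_i=(\sqrt k-\sqrt{c_i})_+^2,\qquad \psi_i=1-\fr1{\sqrt{f_i}},\qquad a=\sqrt{f_1}-\sqrt{f_2}.
\]
These functions are Lipschitz, and $f_i=1$ near $\pa\Omega$. We have
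\[
\pa_t\eta_i=\psi_i\pa_tc_i,\qquad \na\eta_i=\psi_i\na c_i+(1-\sqrt{f_i})\na k .
\]
Where $f_i<1$ we have $c_i=kf_i$, and elsewhere $\na f_i=0$ almost everywhere. Therefore
\[
c_i\na\psi_i=k\na\sqrt{f_i},\qquad \na\psi_i\cdot\na c_i=\fr{k|\na f_i|^2}{2f_i^{3/2}}+\na\sqrt{f_i}\cdot\na k .
\]
In particular,
\[
\int_\Omega\na\psi_i\cdot\na c_i\,dx\ge\int_\Omega(1-\sqrt{f_i})\D k\,dx\ge0 .
\]
We multiply (\ref{np}) by $\psi_i/D_i$ and sum. The drift terms add up to
\[
-\int_\Omega k\na a\cdot\na\Phi\,dx=\int_\Omega a\na k\cdot\na\Phi\,dx-\fr1\ep\int_\Omega k\rho a\,dx ,
\]
and so
\be\label{hell1}
\fr d{dt}\sum_i\int_\Omega\fr{\eta_i}{D_i}dx+\fr1\ep\int_\Omega k\rho a\,dx\le\int_\Omega a\na k\cdot\na\Phi\,dx+C\int_\Omega|u|\,dx .
\ee
We have $\rho a\ge0$ everywhere. On $A_0$ we have $a=b/\sqrt k$, hence $k\rho a\ge\sqrt k\,|b|^3$. The function $a$ vanishes outside $A$, and $|a|\le\sqrt{\sigma/k}$ on $A$. By (\ref{gfacts}), $|a||\na k|\le C\sqrt{\sigma/h}$ on $A$. Since
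\be\label{logvol}
\int_A\fr{dm}h\le\fr{m(A)}\delta\le\Lambda,
\ee
the bound (\ref{kod}) gives $\int|a||\na k||\na\Phi|\,dm\le C\sqrt{M\Lambda}$. We average (\ref{hell1}) in time. Using $0\le\eta_i\le1$ and $U_T+1/T\le1\le\sqrt{M\Lambda}$, we obtain (\ref{hell}).

\step5 Under (\ref{delta}) we have
\be\label{fine}
X\le C\delta .
\ee
We split the integral defining $X$. On $\{h>\delta\}\setminus A_0$ we have $\sigma\ge g/2$, so (\ref{gfacts}) gives $\omega\le C\sqrt{\sigma/\delta}$. By (\ref{kod}), this region contributes at most
\[
\fr C{\sqrt\delta}\int_{\{h>\delta\}}|\rho|\sqrt\sigma\,|\na\Phi|\,dm\le\fr{C\sqrt\ep\,M}{\sqrt\delta}=\fr{C\lambda^{3/2}}{\sqrt\delta}\le C\delta .
\]
By (\ref{bfacts}) and (\ref{kod}), the contribution of $A_0$ is at most $C\sqrt M\big(\int_{A_0}\omega^2b^2dm\big)^{1/2}$. H\"older's inequality, with (\ref{gfacts}), (\ref{hell}) and (\ref{logvol}), gives
\[
\int_{A_0}\omega^2b^2dm\le\Big(\int_{A_0}\sqrt g\,|b|^3dm\Big)^{\fr23}\Big(\int_A\fr{\omega^6}gdm\Big)^{\fr13}\le C\ep^{\fr23}M^{\fr13}\Lambda^{\fr23}.
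\]
So $A_0$ contributes at most $C\lambda\Lambda^{1/3}$. By Step 3, $\Lambda\le C(1+X/\delta)$. Altogether,
\[
\fr X\delta\le C+C\Big(1+\fr X\delta\Big)^{\fr13}.
\]
Since $X$ is finite, (\ref{fine}) follows.

\step6 We conclude. If $\lambda+U_T\le\fr14$, we use (\ref{red}) with the choice (\ref{delta}), and (\ref{fine}). Otherwise we use (\ref{red}) with $\delta=\fr14<\lambda+U_T$. In this case (\ref{crude}) gives $X_{1/4}\le C\lambda$ when $U_T\le\sqrt M$, and $X_{1/4}\le CU_T$ when $U_T>\sqrt M$. In all cases,
\[
I_T\le I_L+C(\lambda+U_T).
\]
Let $y=(I_T-I_L)_+$. By (\ref{Mlam}) and Young's inequality,
\[
y\le C\ell(1+y^{\fr23})+CU_T\le\fr y2+C(\ell+\ell^3+U_T).
\]
This is (\ref{mainT}). We let $T\to\infty$ to finish the proof.
\end{proof}

\begin{rem}
The quantities $\av I$ and $U$ are always finite. Indeed, (\ref{energy}) and the Poincar\'e inequality give $U_T^2\le CKV(1+I_T)/\nu$, and then (\ref{mainT}) gives $\av I\le C(1+\ell^3+KV/\nu)$.
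\end{rem}

\section{Interior Electroneutrality}\label{neutral}

The first result of this section bounds the volume of the space charge. It also shows that, in the mean, the concentrations do not fall below the classical limiting profile $h$.

\begin{thm}\label{vol}
Every solution of (\ref{np})--(\ref{bc}) satisfies
\be
\av{\int_\Omega\Big[\Big(\fr\rho\sigma\Big)^2+\sum_i\Big(1-\fr{c_i}h\Big)_+^2\Big]dx}\le C(\ell+U).
\ee
\end{thm}

\begin{proof}
We prove the corresponding bound on $(0,T)$. The integrand is at most $3$, so we may assume that $\ell+U_T$ is small. Then $I_T\le C$ by (\ref{mainT}), and $\lambda\le C\ell$ by (\ref{Mlam}). Hence $\delta=\lambda+U_T\le C(\ell+U_T)\le\fr14$, and Steps 3--5 above apply. They give
\[
\sum_i\int\fr{v_i^2}{h^2}dm+m(A)\le C\delta .
\]
Since $(h-c_i)_+\le v_i+\min\{h,2\delta\}$, (\ref{hfacts}) yields $\int(1-c_i/h)_+^2dm\le C\delta$. On $\{h\ge2\delta\}\setminus A$ we have $\sigma\ge g\ge h/4\ge\delta/2$. Therefore, by (\ref{kod}),
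\[
\int\Big(\fr\rho\sigma\Big)^2dm\le m(\{h<2\delta\})+m(A)+\fr{C\ep M}{\delta^2}\le C\delta,
\]
where we used $\ep M\le\lambda^3\le\delta^3$.
\end{proof}

Theorem~\ref{vol} gives no information when $U$ is of order one. The next result covers that case.

\begin{thm}\label{int}
For every compact set $\Omega'\subset\Omega$ there is a constant $C'$, depending only on $\Omega'$ and on $\Omega,\Gamma_0,\Gamma_1,D_1,D_2$, with the following property. If $\ell\le\fr1{16}$, every solution satisfies
\be\label{intb}
\av{\int_{\Omega'}\rho^2dx}\le C'\ep V(1+U),\qquad \av{\int_{\Omega'}\Big(\fr\rho\sigma\Big)^2dx}\le C'\,\fr{1+U}{|\log\ell|}.
\ee
\end{thm}

\begin{proof}
By (\ref{Mlam}) and (\ref{mainT}), $M\le CV(1+U_T)$ and $\lambda\le C\ell(1+U_T)^{2/3}$. The first bound in (\ref{intb}) now follows from Lemma~\ref{field}.

For the second, we choose $r>0$ so small that $\Omega''=\{x\in\Omega:\operatorname{dist}(x,\Gamma_1)>r\}$ is smooth and connected, contains $\Omega'$, and has $\Gamma_0$ in its boundary. We fix $\delta\le\fr14$ with $h\ge2\delta$ on $\Omega''$. By (\ref{crude}),
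\[
X_\delta\le C'\ell(1+U_T).
\]
We apply Lemma~\ref{concave} with
\[
\beta(s)=\log\Big(1+\fr s\ell\Big)-\fr s{1+\ell}\quad\text{for }s\le1,\qquad \beta(s)=\beta(1)\quad\text{for }s\ge1 .
\]
Here $\beta'(1)=0$, $\sup\beta\le C|\log\ell|$ and $|\beta(c_1)-\beta(c_2)|\le|\bar c_1-\bar c_2|/\ell$. Moreover, $R_\beta\ge|\na\varphi|^2$, where
\[
\varphi=\log\fr{1+\ell}{\min\{c_1,1\}+\ell}.
\]
Thus $\int g|\na\varphi|^2dm\le C'(1+U_T)|\log\ell|$. The function $\varphi$ vanishes on $\Gamma_0$, and $g\ge\delta/2$ on $\Omega''$. The Poincar\'e inequality in $\Omega''$ gives
\[
\int_{\Omega'\times(0,T)}\varphi^2dm\le C'(1+U_T)|\log\ell| .
\]
Where $c_1\le\sqrt\ell$, we have $\varphi\ge\fr14|\log\ell|$. This part of $\Omega'\times(0,T)$ therefore has measure at most $C'(1+U_T)/|\log\ell|$. On the remaining part, $(\rho/\sigma)^2\le\rho^2/\ell$, and its contribution is at most $C'\ep V(1+U_T)/\ell\le C'\ell^2(1+U_T)$.
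\end{proof}

\section{Bounds for the Velocity}\label{flow}

The previous sections used the fluid equation only through its energy balance. We now estimate the flow that the electrical force can generate.

\begin{thm}\label{vel}
Let $\Omega$ be a bounded domain in $\mathbb R^d$, and let
\be
\mathcal R=\fr K\nu\,\ell+\kappa\,\fr{KV}{\nu^2}.
\ee
There is $c>0$ such that, if $\ell\le1$ and $\mathcal R\le c$, every solution satisfies $U\le C\mathcal R$. Consequently,
\be
\av I\le I_L+C(\ell+\mathcal R),\qquad \av{\int_\Omega\Big(\fr\rho\sigma\Big)^2dx}\le C(\ell+\mathcal R).
\ee
\end{thm}

\begin{proof}
Let $Z=1+I_T+U_T\ge\fr12$ and $b_0=\sqrt{c_1}-\sqrt{c_2}$. The vector field
\be
F=b_0\big(\sqrt{c_1}\,\na\mu_1-\sqrt{c_2}\,\na\mu_2\big)=\sum_i(c_i-\sqrt{c_1c_2})\na\mu_i=\rho\na\Phi+\na(b_0^2)
\ee
differs from $\rho\na\Phi$ by a gradient. It may thus replace $\rho\na\Phi$ in (\ref{nse}).

\step1 We claim that
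\be\label{force}
\int h|F|\,dm\le C\ell Z .
\ee
By the Cauchy-Schwarz inequality, the left hand side is at most $C\sqrt M\big(\int h^2b_0^2\,dm\big)^{1/2}$. We consider three regions. On $\{h\le\delta_0\}$ we have $h=\delta_0\chi$ and $b_0^2\le|\rho|$. By (\ref{ko}) and (\ref{hfacts}),
\[
\int_{\{h\le\delta_0\}}h^2b_0^2\,dm\le C\delta_0^{\fr52}\sqrt{\ep M}=C\ep\delta_0\le C\ep M .
\]
Where $h>\delta_0$ and $\sigma\ge4$, we have $b_0^2\le\rho^2/\sigma\le\rho^2$, and (\ref{kod}) gives a contribution of at most $C\ep M$. Where $h>\delta_0$ and $\sigma<4$, we have $b_0=b$. We use (\ref{cube}) with $\delta=\delta_0/4$, for which $g\ge h/4$ in this region. By H\"older's inequality, the contribution is at most $C\ep^{2/3}(\sqrt M+U_T)^{2/3}$. Hence
\[
\int h|F|\,dm\le C\big(\lambda^{\fr32}+\lambda(1+U_T)^{\fr13}\big).
\]
Since $\lambda\le C\ell Z^{2/3}$ and $\ell\le1$, we obtain (\ref{force}).

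\step2 We estimate $U_T$ by duality. Let $\mathbb P$ be the Helmholtz projection and $\mathbb A$ the Stokes operator. On divergence-free fields in $L^4(\Omega)$, the domain of $\mathbb A$ consists of the fields in $W^{2,4}\cap W^{1,4}_0$, and $e^{-t\mathbb A}$ is an analytic semigroup that decays exponentially \cite{giga}. With the Gagliardo-Nirenberg inequality this gives
\[
\|\na e^{-t\mathbb A}\mathbb Pf\|_{L^\infty}\le Ct^{-\fr78}e^{-ct}\|f\|_{L^\infty}.
\]
Let $f$ be a smooth vector field with compact support in $\Omega\times(0,T)$ and $|f|\le1$. Then
\[
\zeta(t)=\int_t^Te^{-\nu(s-t)\mathbb A}\,\mathbb Pf(s)\,ds
\]
solves the backward Stokes system with force $f$ and $\zeta(T)=0$. It satisfies $|\na\zeta|\le C/\nu$. As it vanishes on $\pa\Omega$, also $|\zeta|\le Ch/\nu$. Testing (\ref{nse}) with $\zeta$,
\[
\int u\cdot f\,dm=\fr1T\int_\Omega u(0)\cdot\zeta(0)\,dx+\int\big(\kappa\,u\otimes u:\na\zeta-KF\cdot\zeta\big)dm .
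\]
By (\ref{energy}), $\int|u|^2dm\le CKVZ/\nu$. We use (\ref{force}) and take the supremum over $f$:
\[
U_T\le C\mathcal RZ+\fr{C\|u(0)\|_{L^1}}{\nu T}.
\]
By (\ref{mainT}), $Z\le C(1+U_T)$. If $\mathcal R$ is small we can absorb $U_T$, and letting $T\to\infty$ gives $U\le C\mathcal R$. The remaining assertions follow from Theorems~\ref{main} and~\ref{vol}.
\end{proof}

\section{Steady States and Sharpness}\label{steady}

In this section $\gamma=1$ and $u=0$. We consider steady solutions of (\ref{np}), (\ref{poi}), (\ref{bc}) of the form
\be\label{ss}
c_2=e^\Phi,\qquad c_1=we^{-\Phi},\qquad -V\le\Phi\le0 .
\ee
They are obtained by a classical fixed point argument \cite{mock}, which we recall. Given a continuous $\varphi$ with $-V\le\varphi\le0$, let $w$ solve $\dv(e^{-\varphi}\na w)=0$, with $w=1$ on $\Gamma_0$ and $w=e^{-V}$ on $\Gamma_1$. Then $e^{-V}\le w\le1$. Let $\Phi$ solve $-\ep\D\Phi=we^{-\Phi}-e^\Phi$ with the boundary values (\ref{bc}). The constants $-V$ and $0$ are a subsolution and a supersolution, so $-V\le\Phi\le0$. The map $\varphi\mapsto\Phi$ is continuous and compact, and Schauder's theorem gives a fixed point, which is smooth by elliptic regularity.

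In the channel, with $\Gamma_0=\{x_d=0\}$ and $\Gamma_1=\{x_d=1\}$, the same construction gives a solution that depends only on $x_d$. Its electrical force is a gradient, so it solves the full NPNS system for every $K$ and $\nu$.

For any solution (\ref{ss}) we have $c_2\le1$. We also have $c_1\le1$, since at an interior maximum with $c_1>1$ the equation would give $\D c_1=c_1\rho/\ep>0$. Testing the equation for $w$ with $w$ gives
\be\label{wen}
\int_\Omega e^{-\Phi}|\na w|^2dx=(1-e^{-V})\fr I{D_1},
\ee
so $I>0$.

We first show that $I_L$ is the right constant in every geometry.

\begin{thm}\label{plateau}
Let $K=0$. In any domain $\Omega$, every steady solution (\ref{ss}) satisfies
\be
I\ge I_L-C\big(e^{-\fr V2}+\ell^{\fr14}\big).
\ee
In particular, by Theorem~\ref{main}, $I\to I_L$ when $V\to\infty$ and $\ep V^2\to0$.
\end{thm}

\begin{proof}
Since $I>0$, we may assume that $\ell$ is small. Then $I\le C$, and $\delta=\lambda\le C\ell$ is the choice (\ref{delta}). So $X\le C\delta$ by (\ref{fine}). We use (\ref{ident}) with the function $\beta$ of Step 1 in Section~\ref{current}. Because $c_i\le1$, we have $\beta(c_i)=c_i$ and $R_\beta=0$. Also $S=I/D_1>0$. Therefore
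\be\label{low}
\fr I{D_1}\ge2\cp-C\delta-C\int_{\{h>\delta\}}\sigma\,\fr{\delta^2}{h^3}dx .
\ee
We have $\sigma\le2\sqrt w+|\rho|$. By (\ref{kod}) and (\ref{hfacts}), the contribution of $|\rho|$ to the integral is at most $C\sqrt{\ep M/\delta}\le C\delta$. By (\ref{wen}), $\|\na w\|_{L^2}\le C$. Hardy's inequality, applied to $w-e^{-V}-(1-e^{-V})h$, gives $\|(w-e^{-V})/h\|_{L^2}\le C$. Using (\ref{hfacts}) again,
\[
\int_{\{h>\delta\}}w\,\fr{\delta^2}{h^3}dx\le C\big(e^{-V}+\sqrt\delta\big).
\]
By the Cauchy-Schwarz inequality, the contribution of $\sqrt w$ to (\ref{low}) is at most $C(e^{-V/2}+\delta^{1/4})$.
\end{proof}

Finally, we show that the dependence on $\ell$ in Theorems~\ref{main} and~\ref{vol} is optimal. The first integral used below is classical \cite{bass}, and the behavior we establish is that predicted in \cite{rs,cb}.

\begin{thm}\label{sharp}
Let $\Omega$ be the channel. There is $c>0$ such that, if $V\ge1$ and $24\log(1/\ep)\le V\le c/\ep$, every one dimensional steady solution (\ref{ss}) satisfies
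\be
I\ge I_L+c(\ell+\ell^3),
\ee
and $\rho\ge\sigma/2$ in the layer $1-c\min\{\ell,1\}\le x_d\le1$.
\end{thm}

\begin{proof}
We write $x=x_d$, $E=-\Phi'$ and $j=I/(D_1\cp)$, so that $I_L$ corresponds to $j=2$. The equations are
\[
c_1'=Ec_1-j,\qquad c_2'=-Ec_2,\qquad \ep E'=\rho .
\]
By taking $c$ small we may assume that $\ep$ and $\ep V$ are as small as we wish. Theorem~\ref{main} gives $j\le C(1+\ell^3)$. Hence
\be\label{jsmall}
\ep j\le1,\qquad \ep j^2\le C\big(\ep^{\fr23}\ell+(\ep V)^2\ell^3\big)\le\fr{\ell+\ell^3}{16}.
\ee

\step1 We collect bounds on $E$. Because $-V\le\Phi\le0$, we have $E(0)\ge0$ and $E(1)\ge0$. The equation $\ep E''=\sigma E-j$ excludes a negative interior minimum, so $E\ge0$. Because $c_1\le1=c_1(0)$, we have $E(0)\le j$. Integrating $\sigma'=\ep EE'-j$,
\be\label{first}
\fr\ep2E^2=\sigma+P,\qquad P(x)=jx-2+\fr\ep2E(0)^2 .
\ee
The number $q=P(1)$ satisfies $q\le j-2+\ep j^2/2\le\fr32j-2$. With $\sigma\le2$ and (\ref{jsmall}), we get $E\le2/\ep$. The set $\{P>0\}$ is empty or is an interval ending at $x=1$, and its length is $L=\min\{1,q_+/j\}$.

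\step2 We claim that $q>0$ and
\be\label{qL}
L\sqrt{\fr{2q}\ep}\ge\fr V2 .
\ee
Let $x_1$ be a point where $\Phi=\log\ep$. On $[x_1,1]$ we have $c_2\le\ep$, so by (\ref{first}),
\[
E'=\fr12E^2-\fr{P+2c_2}\ep\ge\fr12(E^2-\alpha^2).
\]
Here we take $\alpha=2$ on the interval where $P\le0$, and $\alpha=\sqrt{4+2q_+/\ep}$ on the interval where $P>0$. On each of these, the inequality reads $E\le\alpha+2(\log(E+\alpha))'$. Integrating, and using $0\le E\le2/\ep$ and $\alpha\ge2$,
\[
V=\log\fr1\ep+\int_{x_1}^1E\,dx\le5\log\fr2\ep+2+L\sqrt{\fr{2q_+}\ep}.
\]
The first two terms on the right add up to at most $V/2$, which proves the claim.

\step3 We bound the current. By (\ref{qL}), $qL^2\ge\ell^3/8$. Since $q>0$, we have $j>\fr43$, and so $L\le\min\{1,q\}$. It follows that $q\ge\max\{\ell/2,\ell^3/8\}\ge(\ell+\ell^3)/16$. By (\ref{jsmall}),
\[
j-2\ge q-\fr{\ep j^2}2\ge\fr{\ell+\ell^3}{32}.
\]
Also, $j\le C(1+\ell^3)$ gives $L\ge c\min\{\ell,1\}$.

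\step4 We locate the space charge. On $[1-L/2,1]$ we have $P\ge q/2$, hence $E\ge\sqrt{q/\ep}$ by (\ref{first}). On $[1-L/4,1]$, (\ref{qL}) then gives
\[
c_2\le\exp\Big(-\fr L4\sqrt{\fr q\ep}\Big)\le e^{-\fr V{12}}\le\ep^2 .
\]
On the other hand, $c_1'=Ec_1-j<0$ wherever $c_1<\ep/2$. Since $c_1(1)=1$, we must have $c_1\ge\ep/2$ everywhere. Thus $c_2\le c_1/3$ on $[1-L/4,1]$, which means that $\rho\ge\sigma/2$ there.
\end{proof}

\end{document}
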